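\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Tangential joins]{Tangential joins, the Fulton--Hansen theorem,
and canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fulton--Hansen theorem on secant and tangential varieties is extended to
all higher secant varieties of every homogeneous $n$-fold in an irreducible
representation of dimension greater than $n(2n+1)^2$. The extension is shown
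to fail for smooth varieties in general. The main tool is a monotonicity
theorem, valid for every smooth variety, for joins of copies of the variety and
of its tangential variety. For a Veronese $n$-fold of degree at least five it
gives the dimensions of all these joins, leaving at most $n$ undecided. As an
application, the length of a canonical form is bounded by counting its focal
divisors.
\end{abstract}

\maketitle

\section*{Introduction}

In 1979 Fulton and Hansen \cite{FH} deduced from their connectedness theorem
that the secant and tangent lines of a smooth variety satisfy a strict
alternative. Let $V$ be a complex vector space of dimension $N$, and let
$X\subset\p(V)$ be smooth, irreducible and nondegenerate, of dimension $n$.
We work with affine cones: $\hX$ is the cone over $X$, $T_x\subset V$ is the
affine tangent space at $x$, and $T=\bigcup_x T_x$ is the \emph{tangential
variety}. For subvarieties $A,B\subset V$, the \emph{join} $A+B$ is the closure
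of the set of sums, and $kA$ is the join of $k$ copies of $A$. The theorem of
Fulton and Hansen says:
\begin{equation}\label{eq:FH}
\text{either } T=2\hX,\quad\text{or}\quad
\dim 2\hX=2n+2 \text{ and } \dim T=2n+1 .
\end{equation}
It is one of the foundations of Zak's theory of secant varieties \cite{Z}.

In the higher secant variety $r\hX$, the role of $T$ is played by the limits of
sums in which two summands collide. If $j$ pairs collide, one obtains the
\emph{tangential joins}
\begin{equation*}
J_j=jT+(r-2j)\hX,\qquad
r\hX=J_0\supseteq J_1\supseteq\dots\supseteq J_{\lfloor r/2\rfloor},
\end{equation*}
and $\dim J_j\le r(n+1)-j$. We say that $X$ has \emph{property $FH_r$} if
\begin{equation*}
\text{either } J_1=J_0,\quad\text{or}\quad
\dim J_0=r(n+1) \text{ and } \dim J_1=r(n+1)-1 .
\end{equation*}
Thus \eqref{eq:FH} is property $FH_2$.

\begin{pb}\label{pb}
Does $FH_r$ hold for smooth varieties, or at least for homogeneous ones, when
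$r\ge3$? More generally, what are the dimensions of the tangential joins?
\end{pb}

The problem does not reduce to \eqref{eq:FH} by projecting from $r-2$ tangent
spaces, because the image may be singular. The relative form of \eqref{eq:FH}
was applied to higher secant varieties in \cite{HLT}, but it concerns varieties
of tangent stars, which may be larger than $J_1$.

For the Veronese variety $v_d(\p^n)$, $d\ge3$, the two extreme cases are known.
By Alexander--Hirschowitz \cite{AH}, $\dim k\hX=\min\{N,k(n+1)\}$ unless
$(n,d,k)$ is $(2,4,5)$, $(3,4,9)$, $(4,4,14)$ or $(4,3,7)$. By
Abo--Vannieuwenhoven \cite{AV}, $\dim kT=\min\{N,k(2n+1)\}$ unless $d=3$ and
$k=n\in\{2,3,4\}$. Mixed joins have been computed in various ranges by
Ballico--Bernardi \cite{BB} and Ballico \cite{B}.

Our first result needs no hypothesis on the embedding.

\begin{thm}\label{thm:chain}
For every smooth $X$ and every $r$, the chain $J_0\supseteq J_1\supseteq\cdots$
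is constant up to some index and strictly decreasing from that index on.
\end{thm}

We deduce two positive answers to Problem~\ref{pb}. The \emph{vertex} of a cone
$A\subset V$ is the linear space $\{v\in V\mid A+\C v=A\}$.

\begin{thm}\label{thm:hom}
Assume that every join $kT$ different from $V$ has zero vertex. This holds if
$X$ is stable under a group acting irreducibly on $V$. Then:
\begin{enumerate}
\item $X$ has property $FH_r$ for all $r\ge 4n^2+2$;
\item if $N>n(2n+1)^2$, then $X$ has property $FH_r$ for all $r$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:mixed}
Assume that $\dim k\hX=\min\{N,k(n+1)\}$ and $\dim kT=\min\{N,k(2n+1)\}$ for
all $k$. This holds for $v_d(\p^n)$ if $d\ge5$, or if $d\ge3$ and $n\ge5$.
Put $e=a(n+1)+b(2n+1)$. Then
\begin{equation*}
\dim(a\hX+bT)=\min\{N,e\},
\end{equation*}
except possibly when $a$ is odd, $a<2n$ and $N-n<e\le N+n$.
There are at most $n$ such pairs $(a,b)$.
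\end{thm}

Smoothness alone does not give $FH_r$, even when the secant variety has the
expected dimension.

\begin{thm}\label{thm:scroll}
For every $r\ge3$ there is a smooth rational fourfold with $\dim J_0=5r$ and
$\dim J_1\le5r-2$.
\end{thm}

Property $FH_r$ is closely related to the uniqueness of decompositions. We say
that $X$ has a \emph{canonical form of length $r$} if $N=r(n+1)$ and a general
vector is a sum of $r$ elements of $\hX$ in exactly one way. The $r$-secant
$(r-1)$-planes then form a congruence of order one. Galuppi and Mella \cite{GM}
proved that the only canonical forms on Veronese varieties are those of
Sylvester and Hilbert. For other tensors, see \cite{HOOS} and \cite{CM}.

\begin{thm}\label{thm:can}
Let $n\ge2$, and let $H$ be the hyperplane class. If $X$ has a canonical form of
length $r\ge3$ and has property $FH_r$, there is a prime divisor $F\subset X$
such that $K_X+(n+1)H-(r-1)F$ is linearly equivalent to an effective divisor.
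\end{thm}

\begin{cor}\label{cor:spin}
\leavevmode
\begin{enumerate}
\item For $k\ge4$, the variety of pure half-spinors of $\mathrm{Spin}(2k)$ has
a canonical form only if $k=6$.
\item Only finitely many Grassmannians $G(k,m)\subset\p(\Lambda^k\C^m)$ with
$3\le k\le m/2$ have a canonical form.
\end{enumerate}
\end{cor}

These results fall short of a complete answer to Problem~\ref{pb}. We do not
decide $FH_r$ for homogeneous varieties when both $N\le n(2n+1)^2$ and
$r\le4n^2+1$, nor the pairs left out of Theorem~\ref{thm:mixed}. The finitely
many Grassmannians of Corollary~\ref{cor:spin} also remain unclassified.

Section~\ref{sec:1} contains a cancellation lemma for joins and the proofs of
Theorems~\ref{thm:chain}, \ref{thm:hom} and~\ref{thm:mixed}. The fourfolds of
Theorem~\ref{thm:scroll} are constructed in Section~\ref{sec:2}.
Section~\ref{sec:3} treats canonical forms.

\section{The chain of tangential joins}\label{sec:1}

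We use Terracini's Lemma throughout: for general $a\in A$ and $b\in B$, the
tangent space of $A+B$ at $a+b$ is the sum of the tangent spaces of $A$ at $a$
and of $B$ at $b$.

For an irreducible $Z\subset V$, let $\mathcal N_Z^\circ\subset V\times V^*$ be
the set of pairs $(z,h)$ such that $z$ is a smooth point of $Z$ and $h$ vanishes
on the tangent space at $z$. Its closure, the \emph{conormal variety}
$\mathcal N_Z$, is irreducible of dimension $N$. Any subvariety of
$V\times V^*$ on whose smooth locus the form $\gen{h,dv}$ vanishes is isotropic
for the standard symplectic form, and so has dimension at most $N$.

\begin{lem}\label{lem:cancel}
Let $B$, $D$ and $S$ be irreducible closed subvarieties of $V$, with
$D\subset S$ of codimension one. If $B+D+D=B+D+S$, then $B+D+D=B+S+S$.
\end{lem}

\begin{proof}
Put $Z=B+D+D$, and let $M\subset V^*$ be the closure of the projection of
$\mathcal N_Z$. Consider the quadruples $(b,s_1,s_2,h)$ with $b\in B$ and
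$(b+s_1+s_2,h)\in\mathcal N_Z^\circ$. Let $I_0$, $I_1$ and $I_2$ be the sets of
those with $(s_1,s_2)$ in $D\times D$, $S\times D$ and $D\times S$
respectively.

By hypothesis, in all three cases the sum map is dominant onto $Z$. So each
$I_i$ is a vector bundle over a nonempty open subset of the corresponding
product, and is irreducible. Moreover $I_0$ has codimension one in $I_1$ and in
$I_2$, and it dominates $\mathcal N_Z$, hence also $M$. By Terracini's Lemma
and by taking closures,
\begin{equation}\label{eq:conormal}
(b,h)\in\mathcal N_B \text{ and } (s_1,h)\in\mathcal N_S \text{ on } I_1,
\qquad (s_2,h)\in\mathcal N_S \text{ on } I_2 .
\end{equation}

We now take fibres over a geometric generic point of $M$. Choose an irreducible
component $C_0$ of the fibre of $I_0$ and, for $i=1,2$, a component
$C_i\supset C_0$ of the fibre of $I_i$. Since $\dim C_i=\dim I_i-\dim M$,
neither $C_1$ nor $C_2$ is contained in the fibre of $I_0$. Define
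\begin{equation*}
\phi\colon C_1\times C_2\to B\times S\times S\times M,\qquad
\bigl((b,s_1,t,h),(b',t',s_2,h)\bigr)\mapsto(b,s_1,s_2,h),
\end{equation*}
where the product is taken over the algebraic closure of $\C(M)$. Let
$P_0\subset P_1\subset P_2$ be the closures of the images of $C_0\times C_0$,
$C_0\times C_2$ and $C_1\times C_2$. They are irreducible, and $P_0$ contains
$I_0$, as one sees from the diagonal of $C_0\times C_0$.

Let $Q_i$ be the closure of the projection of $P_i$ to $B\times S\times S$.
Then $Q_0=B\times D\times D$. The variety $Q_1$ lies in $B\times D\times S$ and
contains $Q_0$ strictly, since $s_2\notin D$ at a general point of $C_2$. As
$D$ has codimension one, $Q_1=B\times D\times S$. In the same way, $Q_2$
contains $Q_1$ strictly, so
\begin{equation}\label{eq:dom}
Q_2=B\times S\times S .
\end{equation}

In particular, at a general point of $P_2$ the points $b$, $s_1$, $s_2$ are
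smooth on $B$, $S$, $S$. By \eqref{eq:conormal}, the form
$\gen{h,d(b+s_1+s_2)}$ vanishes there. Hence the image of $P_2$ under
\begin{equation*}
(b,s_1,s_2,h)\mapsto(b+s_1+s_2,h)
\end{equation*}
has dimension at most $N$. This image is irreducible and contains the image of
$I_0$, which is dense in $\mathcal N_Z$. Its closure is therefore
$\mathcal N_Z$, and \eqref{eq:dom} gives $B+S+S=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
If $T=2\hX$, the chain is constant. Otherwise $T$ has codimension one in $2\hX$
by \eqref{eq:FH}. Suppose that $J_{j+1}=J_j$ for some $j\ge1$.
Lemma~\ref{lem:cancel}, applied to $D=T$, $S=2\hX$ and
$B=(j-1)T+(r-2j-2)\hX$, gives $J_{j-1}=J_j$. By descending induction,
$J_0=J_j$.
\end{proof}

The next lemma moves a defect from an intermediate join to the end of the chain.

\begin{lem}\label{lem:end}
Assume that $J_b\ne J_0$ and $\dim J_b<r(n+1)-b$. Put $a=r-2b$ and
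$l=\lceil r/2\rceil$. Then $\dim lT<l(2n+1)$, and
\begin{equation*}
\dim lT\le
\begin{cases}
\dim J_b-a/2 & \text{if $a$ is even,}\\
\dim J_b-(a-1)/2+n & \text{if $a$ is odd.}
\end{cases}
\end{equation*}
\end{lem}

\begin{proof}
Let $k=\lfloor r/2\rfloor$. By Theorem~\ref{thm:chain},
\begin{equation*}
\dim J_k\le\dim J_b-\lfloor a/2\rfloor<r(n+1)-k .
\end{equation*}
If $r$ is even, then $J_k=lT$ and $r(n+1)-k=l(2n+1)$.

If $r$ is odd, then $J_k=kT+\hX$. For general $x\in X$ and general $v\in T_x$,
the tangent space of $T$ at $v$ contains $T_x$ with codimension at most $n$. By
Terracini's Lemma, $\dim lT\le\dim J_k+n$. Finally, $r(n+1)-k+n=l(2n+1)$.
\end{proof}

\subsection{Varieties with an irreducible group action}

We need the stationarity lemma of \AA dlandsvik \cite{A}. Its use together with
an irreducible action is due to Taveira Blomenhofer and Casarotti \cite{BC}. We
include the short proof.

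\begin{lem}\label{lem:stat}
Let $A\subset V$ be an irreducible cone of dimension $m>0$ such that every join
$kA\ne V$ has zero vertex. If $\dim lA<lm$, then $\codim lA\le\binom{m-1}{2}$.
\end{lem}

\begin{proof}
Put $\epsilon_k=\dim kA-\dim(k-1)A$. By Terracini's Lemma this sequence is
nonincreasing, so $\epsilon_l\le m-1$.

Suppose that $\epsilon_k=\epsilon_{k+1}<m$. Let $L_0,\dots,L_k$ be the tangent
spaces of $A$ at general points, and put $K=L_0\cap(L_1+\dots+L_k)$. Then
$K\ne0$, and $K$ does not change if any one of $L_1,\dots,L_k$ is omitted. So
$K$ depends only on $L_0$. It therefore lies in the general tangent space of
$(k-1)A$, and hence in its vertex. It follows that $(k-1)A=V$.

Thus, from $k=l$ on, the sequence decreases strictly until $kA=V$, and
\begin{equation*}
\codim lA=\sum_{k>l}\epsilon_k\le(m-2)+(m-3)+\dots+1 .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
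The vertex of $kT$ is stable under every linear map preserving $X$. This proves
the assertion about irreducible actions.

Suppose that $FH_r$ fails. Then $J_1\ne J_0$ and $\dim J_1<r(n+1)-1$. In
particular $T\ne2\hX$, so $\dim T=2n+1$. By Lemma~\ref{lem:end} with $b=1$ and
by Lemma~\ref{lem:stat},
\begin{equation}\label{eq:codim}
\codim lT\le n(2n-1).
\end{equation}
Since $\codim J_1\ge1$, Lemma~\ref{lem:end} also gives $\codim lT\ge r/2$ for
even $r$, and $\codim lT\ge(r-1)/2-n$ for odd $r$. Comparing with
\eqref{eq:codim}, we get $r\le4n^2+1$, which proves (1).

Consequently $l\le2n^2+1$, and
\begin{equation*}
N\le l(2n+1)-1+n(2n-1)\le n(2n+1)^2,
\end{equation*}
which proves (2).
\end{proof}

\subsection{Mixed joins}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Put $r=a+2b$, so that $a\hX+bT=J_b$ and $e=r(n+1)-b$. Suppose that
$\dim J_b<\min\{N,e\}$. Then $J_b\ne J_0$, by the hypothesis on $r\hX$.
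Lemma~\ref{lem:end} gives $\dim lT<l(2n+1)$, so $lT=V$ by the hypothesis on
$T$.

If $a$ is even, this contradicts $\dim lT\le\dim J_b<N$. So the theorem holds
for even $a$.

If $a$ is odd, we get
\begin{equation*}
N\le\dim J_b-\frac{a-1}{2}+n<\min\{N,e\}-\frac{a-1}{2}+n ,
\end{equation*}
hence $a<2n$ and $e>N-n$. Moreover $(a-1)\hX+bT\ne V$, so the even case gives
$e-(n+1)<N$. There are $n$ odd values $a<2n$, and for each of them at most one
$b$ satisfies $N-n<e\le N+n$.

The assertion on Veronese varieties follows from the results of \cite{AH} and
\cite{AV} stated in the introduction.
\end{proof}

\section{Smooth scrolls with small tangential joins}\label{sec:2}

Fix $r\ge3$ and $d\ge3r-1$, and put
\begin{equation*}
U=H^0(\OO_{\p^1}(d))^*,\qquad U'=H^0(\OO_{\p^1}(r-1))^*\otimes\C^2,
\qquad V=U\oplus U' .
\end{equation*}
Let $\mathcal P\subset U\otimes\OO_{\p^1}$ be the bundle of affine tangent lines
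of the rational normal curve of degree $d$. It fits in an exact sequence
\begin{equation*}
0\to\OO(-d)\to\mathcal P\xrightarrow{\ \pi\ }\OO(2-d)\to0 .
\end{equation*}
Let $\mathcal R=\OO(1-r)\otimes\C^2\subset U'\otimes\OO$. Let $\mathcal R^{(1)}$
be the subbundle of rank $4$ spanned by the local sections of $\mathcal R$ and
their first derivatives.

The quotient $(U'\otimes\OO)/\mathcal R^{(1)}$ has rank $2r-4\ge2$. Hence, for a
general map $\eta\colon\OO(2-d)\to U'\otimes\OO$, the induced map to this
quotient vanishes nowhere. Fix such an $\eta$, and define a subbundle of rank
$4$ of $V\otimes\OO$ by
\begin{equation*}
\mathcal W=\{(p,\ \eta\pi(p)+\rho)\mid p\in\mathcal P,\ \rho\in\mathcal R\}.
\end{equation*}
Let $X\subset\p(V)$ be the union of the $3$-spaces $\p(\mathcal W_t)$,
$t\in\p^1$. It is clearly nondegenerate.

\begin{proof}[Proof of Theorem~\ref{thm:scroll}]
Near any point of $\p^1$, the bundle $\mathcal W$ has a frame
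\begin{equation}\label{eq:frame}
(\delta,0),\qquad(\delta',\theta),\qquad(0,\rho_1),\qquad(0,\rho_2).
\end{equation}
Here $\delta$ generates $\OO(-d)$, the sections $\rho_1,\rho_2$ generate
$\mathcal R$, and $\theta=\eta\pi(\delta')$ lies nowhere in $\mathcal R^{(1)}$.

We first check smoothness. For $t\ne t'$ we have
$\mathcal P_t\cap\mathcal P_{t'}=0$ and $\mathcal R_t\cap\mathcal R_{t'}=0$, so
$\mathcal W_t\cap\mathcal W_{t'}=0$. Let $\mathcal W_t^{(1)}$ be the span of the
frame \eqref{eq:frame} and its derivative. It projects onto
$\gen{\delta,\delta',\delta''}\subset U$, and it meets $U'$ in
$\mathcal R^{(1)}_t+\gen\theta$. So it has dimension $8$, and differentiation
$\mathcal W_t\to V/\mathcal W_t$ is injective. Hence
$\p(\mathcal W)\to\p(V)$ is an embedding.

The affine tangent space of $X$ at a general point over $t$ contains
$\mathcal R_t$ and projects onto $\gen{\delta,\delta',\delta''}$. For distinct
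$t_1,\dots,t_r$, the spaces $\mathcal R_{t_i}$ span $U'$, which has dimension
$2r$. The $r$ osculating spaces in $U$ are independent, because $d\ge3r-1$. By
Terracini's Lemma, $\dim J_0=5r$.

On the other hand, $J_1$ lies in the closure of the union of the spaces
\begin{equation*}
\mathcal W^{(1)}_t+\mathcal W_{t_3}+\dots+\mathcal W_{t_r}.
\end{equation*}
Each of them projects to a subspace of $U$ of dimension at most $3+2(r-2)$, so
it has dimension at most $4r-1$. These spaces depend on $r-1$ parameters,
therefore $\dim J_1\le5r-2$.
\end{proof}

\begin{rmk}
Here $n=4$, while $r$ and $N$ are arbitrarily large. So the hypothesis on
vertices cannot be dropped from either part of Theorem~\ref{thm:hom}.
\end{rmk}

\section{On the length of canonical forms}\label{sec:3}

In this section $X$ satisfies the hypotheses of Theorem~\ref{thm:can}. Then
$J_0=V$ and $\dim J_1<N$, so property $FH_r$ says that $J_1$ is a hypersurface.

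Let $x_1,\dots,x_{r-1}\in X$ be general. The space
$\Sigma=T_{x_1}+\dots+T_{x_{r-1}}$ has codimension $n+1$ and defines the
\emph{tangential projection}
\begin{equation*}
\tau\colon X\dashrightarrow\p(V/\Sigma)=\p^n .
\end{equation*}
By Ciliberto--Russo \cite[Corollary~4.5]{CR}, the existence of a canonical form
implies that $\tau$ is birational. In particular $X$ is rational, so algebraic
and linear equivalence of divisors on $X$ coincide.

The bundle of the spaces $T_x$ is an extension of the twisted tangent bundle
$\Theta_X(-H)$ by $\OO_X(-H)$. Hence the determinant of $T_x\to V/\Sigma$, which
is nonzero for general $x$, defines a divisor
\begin{equation*}
R\in|K_X+(n+1)H| .
\end{equation*}
We call its components the \emph{focal divisors}. Outside $R$, the map $\tau$ is
defined and \'etale.

\begin{lem}\label{lem:exc}
Let $E_i$ be the exceptional divisor of the blow-up of $X$ at $x_i$. Then $\tau$
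maps $E_i$ onto a hypersurface of $\p^n$.
\end{lem}

\begin{proof}
By symmetry we may take $i=1$. In local coordinates $u\in\C^n$ centred at $x_1$,
the forms defining $\tau$ vanish to order two. Let $q\colon\C^n\to V/\Sigma$ be
their quadratic part, that is, the second fundamental form $\mathrm{II}(u,u)$
modulo $\Sigma$.

The tangent space of $T$ at a general point of the tangent line with direction
$u$ is $T_{x_1}+\mathrm{II}(u,\C^n)$. Since $J_1=T+(r-2)\hX$ is a hypersurface,
Terracini's Lemma shows that $dq$ has rank $n$ at a general $u$. So $q$ induces
a generically finite map $E_1\dashrightarrow\p^n$, and this map is the
restriction of $\tau$.
\end{proof}

\begin{lem}\label{lem:asym}
There is a focal divisor $F$ with $\mult_{x_1}F\ne\mult_{x_2}F$.
\end{lem}

\begin{proof}
Identify the function fields of $X$ and $\p^n$ by $\tau$. Let $g_i$ be an
irreducible equation of the hypersurface $Y_i=\tau(E_i)$. The valuations
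$\ord_{E_i}$ and $\ord_{Y_i}$ coincide, so $Y_1\ne Y_2$. The rational function
\begin{equation*}
f=g_1^{\deg g_2}/g_2^{\deg g_1}
\end{equation*}
therefore satisfies $\ord_{E_1}f>0>\ord_{E_2}f$.

Write $\sum k_FF$ for the divisor of $f$ on $X$. Since
$\ord_{E_i}f=\sum k_F\mult_{x_i}F$, some $F$ with $k_F\ne0$ has different
multiplicities at $x_1$ and $x_2$.

If $F$ were not focal, $\tau$ would be a local isomorphism at its generic point.
As $k_F\ne0$, the image of $F$ would be $Y_1$ or $Y_2$, and $\ord_F$ would equal
$\ord_{E_1}$ or $\ord_{E_2}$. This is impossible, because these two valuations
are centred at points and $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:can}]
Attach to each focal divisor its class and its vector of multiplicities at
$x_1,\dots,x_{r-1}$. The set of these data is constant on a dense open subset of
$X^{r-1}$. Since $R$ does not depend on the order of the points, this set is
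stable under permutations of the multiplicities.

For the divisor $F$ of Lemma~\ref{lem:asym}, the vector of multiplicities is not
constant, so its orbit has at least $r-1$ elements. Hence $R$ has at least $r-1$
distinct components linearly equivalent to $F$.
\end{proof}

\begin{ex}
For Hilbert's canonical form of the ternary quintic, $r=7$ and $K_X+3H$ has
degree $12$. The focal divisors are the six conics through five of the six
points $x_i$. Thus $K_X+3H=(r-1)F$, and Theorem~\ref{thm:can} is sharp.
\end{ex}

\begin{cor}\label{cor:fund}
Let $X$ be the closed orbit in the projective space of a fundamental
representation of a simple group, with $n\ge2$. If $X$ has a canonical form,
then $N\le n(2n+1)^2$.
\end{cor}

\begin{proof}
Otherwise $r\ge3$, and $FH_r$ holds by Theorem~\ref{thm:hom}. The class $H$
generates the Picard group of $X$, and $-K_X=iH$ with $i\ge2$.
Theorem~\ref{thm:can} gives $r-1\le n+1-i$. So $r\le n$ and $N\le n(n+1)$, a
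contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spin}]
For the spinor variety, $N=2^{k-1}$ and $n=\binom k2$. The inequality
$N>n(2n+1)^2$ holds for $k=31$. It persists for larger $k$, because the right
side grows by a factor at most $\bigl(\frac{k+1}{k-1}\bigr)^3<2$ at each step.
For $4\le k\le30$, the number $n+1$ is a power of two only when $k=6$.

For the Grassmannian, put $l=m-k$, so that $N=\binom{k+l}{k}$ and $n=kl$. The
inequality $N>n(2n+1)^2$ holds for $k=l=14$. Raising $l$ by one multiplies the
left side by $1+\frac{k}{l+1}$ and the right side by at most $(1+\frac1l)^3$.
By the symmetry in $k$ and $l$, the inequality holds for all $k,l\ge14$.

For fixed $k$, we have $km\equiv k^2-1$ modulo $n+1$, and therefore
\begin{equation*}
k^k\,k!\,N=\prod_{i=0}^{k-1}(km-ki)\equiv\prod_{i=1}^{k}(ki-1)\pmod{n+1}.
\end{equation*}
If $n+1$ divides $N$, it divides this nonzero product, which bounds $m$.
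\end{proof}

\begin{rmk}
The spinor variety with $k=6$ and the Grassmannian $G(3,6)$ do have canonical
forms, of length two. They are among the varieties with one apparent double
point, see \cite{CMR}.
\end{rmk}

\end{document}
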